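\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\Lpk}{Lpk}
\DeclareMathOperator{\Rpk}{Rpk}
\DeclareMathOperator{\Epk}{Epk}
\DeclareMathOperator{\QSym}{QSym}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[2]{\langle #1\mid #2\rangle}

\begin{document}
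\title{A classification of the shuffle-compatible refinements of the peak set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{***}

Grinberg \cite{Gr} settled a conjecture of Gessel and Zhuang \cite{GZ} by proving that the exterior peak set $\Epk$ is shuffle-compatible. The same property was known for $\Des$, $\Pk$, $\Lpk$ and $\Rpk$ (see \cite{GZ}, which builds on \cite{Stanley,Stembridge,Petersen}). Each of these five statistics determines the peak set. Here we classify all shuffle-compatible statistics that do so, up to their values on permutations with boundedly many peaks. Apart from $\Des$, they correspond to pairs of filters in the subword order, and $\Epk$ corresponds to one such pair.

Section \ref{s.not} defines a statistic $\Pk_{P,Q}$ for each pair of filters and states the classification (Theorem \ref{t.main}). Section \ref{s.suff} shows that these statistics are shuffle-compatible. The converse occupies Sections \ref{s.one} and \ref{s.class}. It needs only shuffles with a single letter, and it does not assume that the statistic is a descent statistic.

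In Section \ref{s.alg} we obtain two classifications that hold on all permutations (Theorem \ref{t.alg}). The $\Pk_{P,Q}$ are exactly the shuffle-compatible refinements of $\Pk$ for which no equivalence class is a zero-divisor in the shuffle algebra. Those whose shuffle algebra is an integral domain form an explicit list, and they arise from Grinberg's $\cZ$-enriched $P$-partitions. Section \ref{s.few} shows that the permutations with few peaks cannot be included in Theorem \ref{t.main}.

Several ingredients come from earlier work. The bijection in Section \ref{s.suff} is the one that Baker-Jarvis and Sagan \cite{BJS} used for the five statistics above. Our flips are essentially the moves that span the kernels of $\Epk$ in \cite[\S5.2]{Gr} and of $\Pk$ in \cite{CZ}. The link between the subword order and $\QSym$ is the starting point of \cite{GO}, and the sign sequences of Section \ref{s.alg} are related to the oriented paintboxes of \cite{GO} and the templates of \cite{Safonkin}. Kantarc{\i} O\u{g}uz \cite{Oguz} showed that a shuffle-compatible statistic need not be a descent statistic. Tang \cite[Lemma 4.5]{Tang} showed that it must be one if it determines $\Des$; Theorem \ref{t.main} \textbf{(b)} extends this.

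\section{Notations and definitions}\label{s.not}

\subsection{Statistics}

We follow the conventions of \cite{Gr}. Thus permutations are finite sequences of distinct positive integers (\emph{letters}), and statistics take equal values on order-isomorphic permutations. Two permutations are \emph{$\st$-equivalent} if they have the same size and the same value of $\st$. We say that $\st$ \emph{determines} $\st'$ if $\st$-equivalence implies $\st'$-equivalence. Two statistics are \emph{equivalent} if each determines the other. A \emph{descent statistic} is one that is determined by $\Des$. For disjoint permutations $\pi,\sigma$, the set of their shuffles is $S(\pi,\sigma)$.

\begin{definition}
A statistic $\st$ is \emph{shuffle-compatible} if the multiset of its values on $S(\pi,\sigma)$ is a function of the $\st$-equivalence classes of $\pi$ and $\sigma$. It is \emph{letter-compatible} if this holds for the pairs with $|\sigma|=1$.
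\end{definition}

The statistic $\Des$ is shuffle-compatible \cite[\S2.4]{GZ}. So, to prove that a descent statistic is shuffle-compatible, it suffices to vary one factor at a time, with the letters of the fixed factor larger than all others (see \cite[\S3]{BJS}).

\subsection{Descent words}

A \emph{word} is a finite sequence of \emph{steps} $U$ and $D$. The empty word is $\eps$. We write $u\sqsubseteq v$ if $u$ is a (not necessarily consecutive) subword of $v$. The \emph{descent word} $w(\pi)$ of a nonempty permutation $\pi$ has $|\pi|-1$ steps, the $j$-th being $U$ if $\pi_j<\pi_{j+1}$ and $D$ otherwise. We also regard descent statistics as functions of words. The descent word of a nonempty subsequence of $\pi$ is a subword of $w(\pi)$.

A \emph{peak} of a word is an occurrence of the factor $UD$. The peaks of $w(\pi)$ correspond to those of $\pi$. A word $w$ has at least $j$ peaks if and only if $(UD)^j\sqsubseteq w$, and every word of length at most $j$ is a subword of $(UD)^j$. A step that belongs to no peak is \emph{free}.

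A word with $k$ peaks has a unique factorization
\[
w=D^{a_0}U^{b_0}\cdot UD\cdot D^{a_1}U^{b_1}\cdot UD\cdots UD\cdot D^{a_k}U^{b_k}
\qquad(a_i,b_i\ge0).
\]
We call $D^{a_i}U^{b_i}$ the $i$-th \emph{block} of $w$, and $(a_0+b_0,\dots,a_k+b_k)$ the \emph{type} of $w$. Two words have the same type if and only if they have the same length and the same peak set. We identify $w$ with the monomial $\prod_i x_i^{a_i}y_i^{b_i}$ of
\[
R_k=\QQ[x_0,y_0,\dots,x_k,y_k].
\]
For instance, $x_iw$ is $w$ with one more $D$ in block $i$.

\begin{definition}
Let $\LL$ consist of $\eps$ and all words ending with $D$. Let $\RR$ consist of $\eps$ and all words beginning with $U$. For $p\in\LL$ and $q\in\RR$, the \emph{$(p,q)$-flip} interchanges the words $pUq$ and $pDq$.
\end{definition}

The flipped step is free in both words, so flips preserve the type.

\begin{lemma}\label{l.flip}
Let $u\ne v$ be words of the same type. Their longest common prefix lies in $\LL$, and their longest common suffix lies in $\RR$. Moreover, $u$ can be turned into $v$ by flips that affect only positions where $u$ and $v$ differ.
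\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.flip}.]
Corresponding blocks $D^aU^{m-a}$ and $D^{a'}U^{m-a'}$ differ in an interval of positions, which is preceded in the block only by $D$'s and followed only by $U$'s. This gives the first claim. For the second, change the steps of each interval one at a time, in such a way that the block keeps the form $D^iU^{m-i}$.
\end{proof}

\subsection{Filters and the main theorem}

\begin{definition}
A \emph{left filter} is a set $P\subseteq\LL$ such that $p\in P$ and $p\sqsubseteq p'\in\LL$ imply $p'\in P$. \emph{Right filters} $Q\subseteq\RR$ are defined in the same way. Let $h_P(w)$ be the shortest prefix of $w$ that lies in $P$, or $w$ itself if there is none. Define $t_Q(w)$ likewise, using suffixes that lie in $Q$. For nonempty $\pi$, set
\[
\Pk_{P,Q}\pi=\bigl(\Pk\pi,\ h_P(w(\pi)),\ t_Q(w(\pi))\bigr).
\]
The value on the empty permutation is arbitrary.
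\end{definition}

By Lemma \ref{l.flip}, two distinct words are $\Pk_{P,Q}$-equivalent if and only if they have the same type, their longest common prefix lies in $P$, and their longest common suffix lies in $Q$. This relation is generated by the $(p,q)$-flips with $p\in P$ and $q\in Q$.

\begin{example}
The pair $(\LL,\RR)$ gives $\Pk$. Removing $\eps$ from $\LL$ adds the first step, and removing it from $\RR$ adds the last step. This gives $\Lpk$, $\Rpk$ and
\[
\Epk\quad\text{for}\quad(P,Q)=(\LL\setminus\{\eps\},\ \RR\setminus\{\eps\}).
\]
Taking for $P$ the words in $\LL$ with at least $a$ steps, at least $a$ steps $D$, or at least $a$ peaks adds, respectively, the first $a$ steps, the first $a$ descents, or all descents before the $a$-th peak. If $P$ or $Q$ is empty, we get $\Des$.
\end{example}

\begin{theorem}\label{t.main}
\textbf{(a)} For every left filter $P$ and right filter $Q$, the statistic $\Pk_{P,Q}$ is shuffle-compatible. If $P$ and $Q$ are nonempty, then it is LR-shuffle-compatible in the sense of \cite[\S3.2]{Gr} if and only if $\eps\notin P$.

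\textbf{(b)} Every letter-compatible statistic that determines $\Pk$ is a descent statistic.

\textbf{(c)} Let $\st$ be a letter-compatible statistic that determines $\Pk$ and is not equivalent to $\Des$. Then there is exactly one pair $(P,Q)$ of nonempty filters such that, for some $r$, the statistics $\st$ and $\Pk_{P,Q}$ have the same equivalence classes among the permutations with at least $r$ peaks. Moreover, $\st$ determines $\Pk_{P,Q}$ on all permutations.
\end{theorem}

Part \textbf{(a)} contains both the shuffle-compatibility and the LR-shuffle-compatibility of $\Epk$. Complementing permutations gives the analogous theorem for the valley set.

\section{Flips and shuffle-compatibility}\label{s.suff}

Let $\pi$ have size $n\ge1$, and let all letters of $\sigma$ exceed those of $\pi$. A shuffle of $\pi$ and $\sigma$ is given by a \emph{pattern} $\omega$: we cut $\sigma$ into $n+1$ possibly empty factors and put them into the $n+1$ gaps of $\pi$. A nonempty factor with descent word $s$ changes $w(\pi)$ as follows.
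\begin{itemize}
\item In the first gap, it adds the prefix $sD$.
\item In the last gap, it adds the suffix $Us$.
\item Between $\pi_j$ and $\pi_{j+1}$, it replaces the $j$-th step by $UsD$.
\end{itemize}
Hence the descent word of the shuffle depends only on $\omega$ and $w=w(\pi)$. We denote it by $\omega(w)$.

\begin{proposition}\label{p.upset}
Let $E\subseteq\LL\times\RR$ be closed upwards under $\sqsubseteq$ in both coordinates. Let $\sim$ be the equivalence relation generated by the $(p,q)$-flips with $(p,q)\in E$. Then $u\sim v$ implies $\omega(u)\sim\omega(v)$ for every pattern $\omega$. Consequently, the descent statistic defined by $\sim$ is shuffle-compatible.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p.upset}.]
We may assume $u=pUq$ and $v=pDq$ with $(p,q)\in E$. If $\omega$ replaces the flipped step, then $\omega(u)=\omega(v)$. Otherwise $\omega(u)=p'Uq'$ and $\omega(v)=p'Dq'$ for some words $p',q'$. The three rules above show that $p\sqsubseteq p'\in\LL$ and $q\sqsubseteq q'\in\RR$. Thus $(p',q')\in E$.
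\end{proof}

The case $E=\LL\times\RR$ shows that $\omega(u)$ and $\omega(v)$ have the same type whenever $u$ and $v$ do.

\begin{proof}[Proof of Theorem \ref{t.main} \textbf{(a)}.]
Shuffle-compatibility is the case $E=P\times Q$ of Proposition \ref{p.upset}.

By \cite[\S3.4 and \S3.6]{Gr}, a shuffle-compatible statistic is LR-shuffle-compatible if and only if it is head-graft-compatible. For a descent statistic, this means that $u\sim v$ implies $Xu\sim Xv$ for each step $X$. If $\eps\notin P$, then $p\in P$ implies $Xp\in P$, so the condition holds. If $\eps\in P$ and $q\in Q$, then $Uq\sim Dq$, whereas $UUq$ and $UDq$ have different types.
\end{proof}

\section{Inserting one letter}\label{s.one}

\subsection{The insertion rule}

To \emph{split} a free step is to replace it by $UD$. This cuts its block into two blocks and leaves the other free steps free.

\begin{lemma}\label{l.ins}
Let $w$ be a word with $k$ peaks. Consider the list of the words $x_iw$ and $y_iw$ for $0\le i\le k$, together with the words obtained by splitting one free step of $w$.

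\textbf{(a)} These are exactly the words obtained by inserting one step into $w$.

\textbf{(b)} If $w(\pi)=w$ and $\sigma$ is a single letter not in $\pi$, then this is the list of the descent words of the elements of $S(\pi,\sigma)$.

\textbf{(c)} The only entries of the list that share a type are the pairs $x_iw,\ y_iw$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.ins}.]
\textbf{(a)} Inserting a step next to an equal step, a $D$ at the beginning, or a $U$ at the end gives some $x_iw$ or $y_iw$. Every other insertion puts a $D$ after a free $U$ or a $U$ before a free $D$, and this is a split.

\textbf{(b)} Since $\Des$ is shuffle-compatible, we may assume that the new letter is the largest. The first and last gaps give $x_0w$ and $y_kw$. The two gaps next to the $i$-th peak give $y_{i-1}w$ and $x_iw$. The remaining gaps give the splits.

\textbf{(c)} Let $(m_0,\dots,m_k)$ be the type of $w$. Multiplying by $x_i$ or $y_i$ raises $m_i$ by $1$. A split replaces some $m_i$ by two entries $m',m''$ with $m'+m''=m_i-1$. The first entry in which the new type differs from the old one reveals $i$ and $m'$, and hence the step that was split.
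\end{proof}

\subsection{Reduction to descent statistics}

\begin{proof}[Proof of Theorem \ref{t.main} \textbf{(b)}.]
Call a word $w$ \emph{good} if $\st$ is constant on the permutations with descent word $w$. We show by induction on the length that all words are good. This is clear for $\eps$, so fix a positive length and assume that all shorter words are good.

\emph{Claim 1: If one of the words $x_iw_0$ and $y_iw_0$ of this length is good, then so is the other.}

Say $y_iw_0$ is good; the other case is symmetric. Let $\tau,\tau'$ have descent word $x_iw_0$. The first step of block $i$ is a $D$ that is either initial or preceded by a $D$. Deleting the letter at which this step starts leaves permutations $\pi,\pi'$ with descent word $w_0$. These are $\st$-equivalent by the induction hypothesis.

Now reinsert the deleted letters in all possible ways, and keep only the shuffles that have the type of $x_iw_0$. Since $\st$ is letter-compatible and determines the type, Lemma \ref{l.ins} gives an equality of multisets
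\[
\{\st\tau,\st\rho\}=\{\st\tau',\st\rho'\},
\]
where $\rho,\rho'$ have descent word $y_iw_0$. As $\st\rho=\st\rho'$, we get $\st\tau=\st\tau'$.

\emph{Claim 2: Every type of this length contains a good word.}

If the type has no peak, take the word consisting of $U$'s. Otherwise, choose a word of the form $w=D^{m_0}\cdot UD\cdot U^{m_1}z$, where $z$ is empty or begins with $UD$. For $X\in\{U,D\}$, set $w_X=D^{m_0}XU^{m_1}z$. Splitting $X$ gives $w$, and no other word in the list of Lemma \ref{l.ins} for $w_X$ has the type of $w$. By letter-compatibility and the induction hypothesis, $\st$ therefore takes a single value $c_X$ on all permutations with descent word $w$ that arise by inserting a letter into a permutation with descent word $w_X$.

Let $\tau$ have descent word $w$. Deleting the letter at its first peak leaves descent word $w_U$ or $w_D$. So $\st\tau\in\{c_U,c_D\}$. Now choose such a $\tau$ with all letters larger than $3$, and overwrite its letters in positions $m_0+1,m_0+2,m_0+3$ by $2,3,1$. The descent word is still $w$. Deleting $3$ gives $w_D$, and deleting $1$ gives $w_U$. Hence $c_U=c_D$, and $w$ is good.

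Any two words of the same type are joined by a chain of pairs as in Claim 1. The two claims thus complete the induction step.
\end{proof}

\section{The classification}\label{s.class}

Throughout this section, $\st$ is a letter-compatible statistic that determines $\Pk$. By Theorem \ref{t.main} \textbf{(b)}, it defines an equivalence relation $\sim$ on words. Let $\KK\subseteq\bigoplus_kR_k$ be the span of the differences $u-v$ with $u\sim v$. This is the kernel of $\st$ from \cite[\S5.1]{Gr}, with words in place of fundamental quasisymmetric functions. A difference of two sums of words lies in $\KK$ if and only if the two sums yield the same multiset of $\sim$-classes.

Equivalent words have the same type, so we may separate the shuffles in Lemma \ref{l.ins} by type. This gives two rules for an element $f\in\KK$ all of whose words have the same type.
\begin{itemize}
\item[(K1)] We have $(x_i+y_i)f\in\KK$ for each block index $i$.
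\item[(K2)] Splitting the same free position in all words of $f$ gives an element of $\KK$.
\end{itemize}

For $p\in\LL$ and $q\in\RR$, write $\fl pq=pDq-pUq$. Let $P$ be the set of the longest common prefixes of all pairs $u\sim v$ with $u\ne v$. Let $Q$ be the set of their longest common suffixes. Then $P\subseteq\LL$ and $Q\subseteq\RR$ by Lemma \ref{l.flip}. Splitting all free steps to the right of the first position where $u$ and $v$ differ, we see that
\begin{equation}\label{e.P}
p\in P\iff\fl p{(UD)^t}\in\KK\ \text{ for some }t\ge0 .
\end{equation}

\subsection{Propagating a flip}

Rule (K1) does not let us multiply by $x_i$ and $y_i$ separately. The next lemma gets around this at the cost of a bounded number of additional peaks.

\begin{lemma}\label{l.key}
Assume that $\fl p{(UD)^t}\in\KK$. Then $\fl{p'}q\in\KK$ whenever $p'\in\LL$ has $p$ as a prefix and $q\in\RR$ has at least $2t+2$ peaks.
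\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.key}.]
Let $l$ be the number of peaks of $p$, and set $e=p\cdot(x_l-y_l)\in R_l$, with $p$ read as a monomial.

\emph{Step 1: the case $p'=pD^j$.} The elements $\fl{pD^j}q$ for which $q$ has $n$ peaks are exactly the products $e\mu\in R_{l+n}$, where $\mu$ is a monomial in $x_l,y_l,\dots,x_{l+n},y_{l+n}$. For $d=(d_0,\dots,d_n)$, let $H_d$ be the space of the polynomials in these variables that are homogeneous of degree $d_i$ in $x_{l+i},y_{l+i}$ for each $i$. We show that
\[
eH_d\subseteq\KK\qquad\text{for all }n\ge2t+2\text{ and all }d,
\]
by induction on $n$ and, for fixed $n$, on $d_0+\dots+d_n$.

Let $\chi$ be the evaluation at $x_i=-1$, $y_i=1$ for all $i$. The kernel of $\chi$ on $H_d$ is spanned by the products $(x_{l+i}+y_{l+i})h$, where $h\in H_{d'}$ and $d'$ is obtained from $d$ by lowering $d_i$ by $1$. By the induction hypothesis and (K1), multiplication by $e$ maps this kernel into $\KK$. So it suffices to find one $h\in H_d$ with $eh\in\KK$ and $\chi(h)\ne0$.

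If $n>2t+2$, take $h=x_l^{d_0}\cdots x_{l+n}^{d_n}$. Then $eh$ arises by a split in the last block of
\[
e\,x_l^{d_0}\cdots x_{l+n-2}^{d_{n-2}}\,x_{l+n-1}^{d_{n-1}+d_n+1},
\]
which lies in $\KK$ by the induction on $n$.

Now let $n=2t+2$. Start from $\fl p{(UD)^t}\in\KK$, in which block $l$ is followed by $t$ empty blocks. Multiply by $(x_l+y_l)^{d_0+1}$ and split the last step of block $l$. The term in which this last step is the flipped one cancels. What remains is $eh_0$, now with $t+1$ empty blocks after block $l$, where
\[
h_0=\sum_{j=0}^{d_0}\binom{d_0+1}{j}x_l^jy_l^{d_0-j},\qquad\chi(h_0)=(-1)^{d_0}.
\]

Next, for $i=1,\dots,t+1$, we turn the $i$-th of these empty blocks into two blocks, of lengths $b=d_{2i-1}$ and $c=d_{2i}$. To do so, multiply by $(x+y)^{b+c+1}$ in the variables of this block, and split its $(b+1)$-st step. The split sends $D^jU^{b+c+1-j}$ to a pair of blocks that contain $j$ steps $D$ in total if $j\le b$, and $j-1$ such steps if $j>b$. The two new blocks therefore contribute a factor $h_i$ with
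\[
\chi(h_i)=\sum_{j\le b}(-1)^j\binom{b+c+1}{j}-\sum_{j>b}(-1)^j\binom{b+c+1}{j}
=2(-1)^b\binom{b+c}{b}.
\]
We have used only (K1) and (K2). Hence $h=h_0h_1\cdots h_{t+1}\in H_d$ satisfies $eh\in\KK$ and $\chi(h)\ne0$.

\emph{Step 2: the general case.} We induct on the number of peaks of $p'$. If this number is $l$, then $p'=pD^j$ and Step 1 applies. Otherwise, let $p^*$ be obtained from $p'$ by changing each free $U$ to the right of $p$ into $D$. Then $p^*$ is $p$ followed by a concatenation of copies of $D$ and $UD$. So $\fl{p^*}q$ arises from some $\fl{pD^j}q$ by splits, and lies in $\KK$ by Step 1 and (K2).

For $X\in\{U,D\}$, the words $p'Xq$ and $p^*Xq$ have the same type. They differ only in positions that lie after $p$ and before the last peak of $p'$. By Lemma \ref{l.flip}, they are joined by $(p'',q'')$-flips in which $p''$ has prefix $p$ and fewer peaks than $p'$, while $q''$ has at least as many peaks as $q$. The induction hypothesis gives $p'Xq\sim p^*Xq$. Thus $\fl{p'}q\in\KK$.
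\end{proof}

\begin{lemma}\label{l.step}
Let $\fl pq\in\KK$, and let $p'\in\LL$ be obtained by inserting one step into $p$. Then $\fl{p'}q\in\KK$, or some proper prefix of $p'$ lies in $P$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.step}.]
Let $l$ be the number of peaks of $p$. We go through the list of Lemma \ref{l.ins}. If $p'$ is a split of $p$, apply (K2). If $p'=x_lp=pD$, then the proper prefix $p$ lies in $P$. The word $y_lp=pU$ is not in $\LL$.

Finally, let $p'\in\{x_ip,y_ip\}$ with $i<l$. By (K1), the two words $x_i(pDq)$, $y_i(pDq)$ can be matched with the two words $x_i(pUq)$, $y_i(pUq)$ so that matched words are equivalent. One matching gives $\fl{x_ip}q\in\KK$ and $\fl{y_ip}q\in\KK$. The other gives $x_i(pDq)\sim y_i(pUq)$. These two words first differ in block $i$, so their longest common prefix is a proper prefix of both $x_ip$ and $y_ip$. It lies in $P$ by definition.
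\end{proof}

\subsection{A uniform bound}

\begin{proposition}\label{p.unif}
The set $P$ is a left filter. There is an $s$ such that $\fl pq\in\KK$ for all $p\in P$ and all $q\in\RR$ with at least $s$ peaks.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p.unif}.]
By \eqref{e.P} and Lemma \ref{l.key}, every word in $\LL$ with a prefix in $P$ lies in $P$. By Lemma \ref{l.step}, the set $P$ is therefore closed under inserting one step, as long as the result is in $\LL$. Any two words $p\sqsubseteq p'$ of $\LL$ are joined by a chain of such insertions: start with $\eps\to D$ if $p$ is empty, and never insert after the final $D$. Hence $P$ is a left filter.

By Higman's lemma \cite{Higman}, the order $\sqsubseteq$ has no infinite antichain. So $P$ has finitely many minimal elements. By \eqref{e.P} and Lemma \ref{l.key}, there is one $t$ such that $\fl p{(UD)^t}\in\KK$ for all minimal $p\in P$.

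We claim that $\fl p{(UD)^t}\in\KK$ holds for every $p\in P$ that has no proper prefix in $P$. We induct on the length of $p$, and may assume that $p$ is not minimal. Then $p$ is obtained by inserting one step into some $p^-\in P$. Suppose that $p^-$ has a proper prefix $p_1\in P$. The shortest prefix of $p$ containing $p_1$ as a subword is then a proper prefix of $p$. It lies in $\LL$, and hence in $P$, which is a contradiction. So the induction hypothesis applies to $p^-$, and Lemma \ref{l.step} proves the claim for $p$.

Finally, apply Lemma \ref{l.key} to the shortest prefix in $P$ of an arbitrary $p\in P$. This shows that $s=2t+2$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} \textbf{(c)}.]
Reading permutations backwards preserves our hypotheses on $\st$. It reverses descent words and interchanges $U$ with $D$, so it interchanges the roles of $P$ and $Q$. Thus $Q$ is a right filter, and we can choose $s$ so that Proposition \ref{p.unif} and its mirror image both hold. The filters $P$ and $Q$ are nonempty because $\st$ is not equivalent to $\Des$. By their definition, $\st$ determines $\Pk_{P,Q}$.

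Conversely, let $u$ and $v$ be $\Pk_{P,Q}$-equivalent words with at least $r=2s$ peaks. They are joined by $(p,q)$-flips with $p\in P$ and $q\in Q$. In each of these, $p$ or $q$ has at least $s$ peaks, so $\fl pq\in\KK$. Hence $u\sim v$.

For uniqueness, note that every nonempty filter contains $(UD)^j$ for all large $j$. So a word $p\in\LL$ lies in $P$ if and only if $pU(UD)^j$ and $pD(UD)^j$ are $\Pk_{P,Q}$-equivalent for all large $j$. This recovers $P$ from the words with many peaks, and $Q$ is recovered symmetrically.
\end{proof}

\section{The shuffle algebras}\label{s.alg}

\subsection{Statement}

The shuffle algebra $\cA_{\st}$ of a shuffle-compatible statistic has the $\st$-equivalence classes as a $\QQ$-basis, with product $[\pi][\sigma]=\sum_{\tau\in S(\pi,\sigma)}[\tau]$. The algebra $\cA_{\Des}$ is $\QSym$, an integral domain; we write $F_\pi$ for its basis elements. Its coproduct $F_\pi\mapsto\sum_{\pi=\pi'\pi''}F_{\pi'}\otimes F_{\pi''}$ is an algebra homomorphism \cite[\S5.2]{GR}.

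We also use the power series $\Gamma_\cZ(\pi)$ of \cite[\S2.2]{Gr}, where $\cZ\subseteq\mathcal N\times\{+,-\}$ for a totally ordered set $\mathcal N$. It is shown there that $F_\pi\mapsto\Gamma_\cZ(\pi)$ is an algebra homomorphism. For $\cZ=\{1,2,\dots\}\times\{+,-\}$, it induces an embedding of $\cA_{\Pk}$ into a power series ring (\cite{Stembridge}, \cite[Theorem 4.7]{GZ}). In particular, $\cA_{\Pk}$ is a domain.

\begin{definition}
Let $\alpha=(\alpha_1,\dots,\alpha_c)$ be a finite sequence of signs. A permutation is \emph{$\alpha$-shaped} if it is a concatenation of $c$ possibly empty factors, the $i$-th of which is increasing if $\alpha_i=+$ and decreasing if $\alpha_i=-$. For nonempty permutations this depends only on the descent word, so we apply the term to words too. Set
\[
P_\alpha=\{p\in\LL\mid p\text{ is not $\alpha$-shaped}\},\qquad
Q_\alpha=\{q\in\RR\mid q\text{ is not $\alpha$-shaped}\}.
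\]
\end{definition}

Subsequences of $\alpha$-shaped permutations are $\alpha$-shaped. By Lemma \ref{l.ins}, so are subwords of $\alpha$-shaped words. Thus $P_\alpha$ and $Q_\alpha$ are filters. They are nonempty, since they contain $(UD)^j$ for large $j$.

\begin{theorem}\label{t.alg}
Let $\st$ be a shuffle-compatible statistic that determines $\Pk$ and is not equivalent to $\Des$. Let $(P,Q)$ be its pair of filters.

\textbf{(a)} The statistic $\st$ is equivalent to $\Pk_{P,Q}$ if and only if no class $[\sigma]$ is a zero-divisor in $\cA_{\st}$.

\textbf{(b)} The algebra $\cA_{\st}$ is a domain if and only if $\st$ is equivalent to $\Pk_{P_\alpha,Q_\beta}$ for sign sequences $\alpha,\beta$ such that $\alpha$ does not end with $-$ and $\beta$ does not begin with $+$. (Empty sequences are allowed.)

\textbf{(c)} In the situation of \textbf{(b)}, let $\mathcal N$ be the chain formed by one element for each entry of $\alpha$, then $1,2,3,\dots$, then one element for each entry of $\beta$. Let $\cZ$ allow both signs at $1,2,3,\dots$, and only the sign given by $\alpha$ or $\beta$ elsewhere. Then $[\pi]\mapsto\Gamma_\cZ(\pi)$ is a well-defined injective algebra homomorphism on $\cA_{\st}$.
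\end{theorem}

For $\alpha=(+)$ and $\beta=(-)$, the statistic is $\Epk$, and $\cZ$ is the set $\{+0,\pm1,\pm2,\dots,-\infty\}$ used in \cite[\S2.3]{Gr}.

\subsection{An embedding}

Fix nonempty filters $P$ and $Q$. Call a permutation a \emph{head} if it is empty or its descent word has no prefix in $P$. If a word has a subword $p\in P$, then its shortest prefix containing $p$ lies in $P$. So we may replace ``prefix'' by ``subword'' in this definition. In particular, subsequences of heads are heads, and the $F_\pi$ for non-heads $\pi$ span an ideal of $\QSym$. Let $B_P$ be the quotient by this ideal. Define \emph{tails} and the algebra $B'_Q$ symmetrically, using suffixes in $Q$. The coproduct yields an algebra homomorphism
\[
\Theta:\QSym\to B_P\otimes\cA_{\Pk}\otimes B'_Q,\qquad
F_\pi\mapsto\sum_{\pi=\pi'\pi''\pi'''}F_{\pi'}\otimes[\pi'']\otimes F_{\pi'''}.
\]

\begin{proposition}\label{p.embed}
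The map $\Theta$ induces an embedding of $\cA_{\Pk_{P,Q}}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p.embed}.]
Take two permutations whose descent words are related by a $(p,q)$-flip with $p\in P$ and $q\in Q$. Compare the terms of $\Theta$ for given sizes of the three factors. If the flipped step lies between two factors, the terms are equal. If it lies inside $\pi''$, the two words $w(\pi'')$ are related by a flip, so the terms are again equal. If it lies inside $\pi'$ or $\pi'''$, both terms vanish. Hence $\Theta$ factors through $\cA_{\Pk_{P,Q}}$.

Order the terms of $\Theta(F_\pi)$ by $|\pi'|$ first and by $|\pi'''|$ second. In the largest nonzero term, $\pi'$ is the longest prefix of $\pi$ that is a head, and $\pi'''$ is the longest suffix of the remainder that is a tail. This term is a basis tensor. It suffices to show that it determines the class of $\pi$, since distinct classes then have distinct leading terms.

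Assume that $\pi$ is nonempty, and let $w=w(\pi)$. If $\pi'\ne\pi$, then the maximality of $\pi'$ shows that the shortest prefix of $w$ in $P$ is $p=w(\pi')D$, or $p=\eps$ if $\pi'$ is empty. If $\pi''$ is empty, the term therefore determines $w$ completely. If $\pi''$ is nonempty, we similarly know the shortest suffix $q$ of $w$ in $Q$, and we have $w=p\,w(\pi'')\,q$. No peak of $w$ straddles two of these three factors, because $p\in\LL$ and $q\in\RR$. So the term determines $\Pk\pi$ as well as $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.alg} \textbf{(a)}.]
Grade $B_P\otimes\cA_{\Pk}\otimes B'_Q$ by the sum of the degrees of the two outer factors. The degree-$0$ part of $\Theta(F_\sigma)$ is $1\otimes[\sigma]\otimes1$. This is not a zero-divisor, since $\cA_{\Pk}$ is a domain. Hence $\Theta(F_\sigma)$ is not a zero-divisor either. By Proposition \ref{p.embed}, no class is a zero-divisor in $\cA_{\Pk_{P,Q}}$.

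Conversely, suppose that $\st$ is not equivalent to $\Pk_{P,Q}$. Then some $\pi,\pi'$ are $\Pk_{P,Q}$-equivalent but not $\st$-equivalent. Let $\sigma$ have at least $r$ peaks, with $r$ as in Theorem \ref{t.main} \textbf{(c)}. Every shuffle with $\sigma$ has at least $r$ peaks as well. Since $\Pk_{P,Q}$ is shuffle-compatible, we get $[\sigma]([\pi]-[\pi'])=0$ in $\cA_{\st}$.
\end{proof}

\subsection{Integral domains}

\begin{proof}[Proof of Theorem \ref{t.alg} \textbf{(b)} and \textbf{(c)}.]
First let $P=P_\alpha$ and $Q=Q_\beta$ with $\alpha,\beta$ as stated. Since $\alpha$ does not end with $-$, appending $U$ to an $\alpha$-shaped word keeps it $\alpha$-shaped. So the heads are exactly the $\alpha$-shaped permutations.

Let $\Gamma_\alpha(\pi)\in\QQ[z_1,\dots,z_c]$ be the sum of $z_1^{|\pi^1|}\cdots z_c^{|\pi^c|}$ over all factorizations $\pi=\pi^1\cdots\pi^c$ of shape $\alpha$. This is the series $\Gamma_\cZ(\pi)$ for $\cZ=\{(i,\alpha_i)\mid1\le i\le c\}$, and it vanishes on non-heads. We thus get an algebra homomorphism $B_P\to\QQ[z_1,\dots,z_c]$.

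For a head $\pi$, the lexicographically largest monomial of $\Gamma_\alpha(\pi)$ comes from making $\pi^1,\pi^2,\dots$ successively as long as possible. This monomial determines $w(\pi)$, because a maximal increasing factor can only be followed by a step $D$, and a maximal decreasing one only by a step $U$. So $B_P$ embeds into a polynomial ring, and symmetrically so does $B'_Q$. By Proposition \ref{p.embed}, the algebra $\cA_{\Pk_{P,Q}}$ embeds into a polynomial ring over $\cA_{\Pk}$, which is a domain. Cutting a $\cZ$-enriched partition according to the three parts of $\mathcal N$ shows that this embedding, followed by Stembridge's embedding of $\cA_{\Pk}$, sends $[\pi]$ to $\Gamma_\cZ(\pi)$. This proves \textbf{(c)} and the ``if'' part of \textbf{(b)}.

Now assume that $\cA_{\st}$ is a domain. By \textbf{(a)}, we may take $\st=\Pk_{P,Q}$. By symmetry, it suffices to find $\alpha$. If $\eps\in P$, the empty sequence works, so assume $\eps\notin P$.

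\emph{Claim: For any finite list of nonempty heads, some head contains pairwise disjoint subsequences with the same descent words. It can be chosen to end with an arbitrarily long increasing factor.}

The descent words in the list have the form $p_iU^{j_i}$ with $p_i\in\LL\setminus P$. Fix $q\in Q$. The elements $g_i=[p_iDq]-[p_iUq]$ of $\cA_{\st}$ are nonzero, so their product is nonzero. As in the proof of Proposition \ref{p.embed}, the only terms that survive in $\Theta(g_i)$ are those with the flipped step inside $\pi'$. In these terms, $w(\pi')$ begins with $p_i$. Since $\prod_i\Theta(g_i)\ne0$, some head is a shuffle of such permutations $\pi'$, one for each $i$. Append a long increasing sequence of new largest letters to it. The result is still a head, since the new prefixes of its descent word end with $U$. This proves the Claim.

Since $P$ contains some $(UD)^j$, heads have boundedly many peaks. So there is a $c$ such that every head can be cut into at most $c$ monotone factors, the last of which is its longest increasing suffix. For $N\ge2$, use the Claim to choose a head that ends with at least $N$ increasing letters and contains $cN$ copies of the descent word of each nonempty head of size at most $N$, all on disjoint subsequences. Cut it as just described, and delete the factors with fewer than $N$ letters. Fewer than $cN$ letters are deleted, so one copy of each word survives. Then merge adjacent factors as long as some such merge yields a monotone factor.

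We obtain a head $\tau_N$ made of at most $c$ monotone factors, each with at least $N$ letters. Their directions form a sign sequence $\alpha^N$ ending with $+$. By construction, every head of size at most $N$ is $\alpha^N$-shaped.

Conversely, let $\pi$ be $\alpha^N$-shaped of size at most $N-c$. Put a new letter into each of its empty factors, obtaining $\tilde\pi$ of size at most $N$. Then $w(\tilde\pi)\sqsubseteq w(\tau_N)$. Indeed, a step between two factors of $\tilde\pi$ either agrees with the direction of one of them, and can be absorbed into the corresponding long run of $w(\tau_N)$, or is opposite to both. In the latter case it also occurs between the corresponding factors of $\tau_N$, since these were not merged. Hence $\pi$ is a head.

Some $\alpha$ equals $\alpha^N$ for infinitely many $N$. The heads are then exactly the $\alpha$-shaped permutations, and so $P=P_\alpha$.
\end{proof}

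\section{Permutations with few peaks}\label{s.few}

One might hope that Theorem \ref{t.main} \textbf{(c)} holds with $r=0$, or at least that letter-compatibility implies shuffle-compatibility for all statistics that determine $\Pk$. Both hopes fail, although the second holds under a mild condition.

\subsection{The exceptional set is necessary}

\begin{example}
Fix $k$. Let $\equiv$ be any equivalence relation on the monomials of $R_k$ that preserves types and is stable under multiplication by monomials. Let $\st$ record the descent word if there are fewer than $k$ peaks, its $\equiv$-class if there are exactly $k$ peaks, and the peak set if there are more. Then $\st$ is shuffle-compatible.

Indeed, let $u\ne v$ be $\st$-equivalent words, so that they have at least $k$ peaks, and let $\omega$ be a pattern. The words $\omega(u)$ and $\omega(v)$ have the same type. If they have more than $k$ peaks, they are equivalent. If they have exactly $k$, then $\omega$ replaces no free step and only lengthens blocks. So it multiplies $u$ and $v$ by the same monomial.

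The filters of $\st$ are $(\LL,\RR)$. Thus $r$ cannot be bounded in terms of the filters. Moreover, a classification on all permutations would have to include all the monoid congruences $\equiv$.
\end{example}

The next two examples use a variant of the valley-hopping involution of \cite{FS}.

\begin{lemma}\label{l.parity}
Let $\pi,\sigma$ be nonempty and disjoint. Among their shuffles with a given peak set of the same cardinality as $\Pk\pi$, the descent number $\des$ is as often even as odd.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.parity}.]
Since $\Des$ is shuffle-compatible, we may assume that the letters of $\sigma$ are smaller than the peak letters of $\pi$ and larger than its other letters. The peak letters of $\pi$ are peaks of every shuffle. If there are no further peaks, then they cut the shuffle into stretches that first decrease and then increase, and the letters of $\sigma$ sit at the two ends of these stretches. In the first stretch containing a letter of $\sigma$, move the smallest such letter to the other side of the letters of $\pi$. This is an involution on the shuffles considered, and it changes $\des$ by $\pm1$.
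\end{proof}

\begin{proposition}\label{p.notest}
For every $k\ge1$, there is a descent statistic that determines $\Pk$ and satisfies the condition of shuffle-compatibility for all pairs with $|\sigma|\le k$, but is not shuffle-compatible.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p.notest}.]
Set $c=k+2$ and $N=2k+5$. Let $\st\pi$ consist of $\Pk\pi$ together with
\begin{itemize}
\item $\min(\des\pi,c)$, if $\pi$ has no peak;
\item the parity of $\des\pi$, if $\pi$ has no peak and $|\pi|\ge N-k$, or if $\Pk\pi=\{c\}$ and $|\pi|=N$.
\end{itemize}
Let $u\ne v$ be equivalent words, and shuffle each with a fixed nonempty permutation $\rho$ that has larger letters. The resulting multisets of peak sets agree. If $u$ has a peak, then Lemma \ref{l.parity} shows that the multisets of values of $\st$ agree too.

If $u$ has no peak, then $u$ and $v$ both begin with $D^c$. They come from permutations of size larger than $k$, so we only need to treat $|\rho|\le k$. The shuffles without peaks have at least $c$ descents, and their parities are balanced by Lemma \ref{l.parity}. If shuffles of size $N$ occur, then $\des u\equiv\des v\pmod2$. A pattern $\omega$ that produces the peak set $\{c\}$ replaces no step beyond the first $c-1$. Hence $\des\omega(u)-\des\omega(v)=\des u-\des v$, and the parities agree. This proves compatibility for $|\sigma|\le k$.

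Now consider the equivalent words $D^cU$ and $D^{c+1}$, which come from permutations of size $N-k-1$. Shuffle either of them with an increasing permutation of size $k+1$ that has larger letters. The peak set is $\{c\}$ exactly when $i\in\{0,1\}$ letters go into the first gap, $j\ge1$ letters replace the step in position $c-i-j$, and the rest go into the last gap. Such a shuffle has $i$ additional descents. There are $k+1$ of them with $i=0$, and $k$ with $i=1$. As the two words have descent numbers of opposite parity, the two multisets of values of $\st$ differ.
\end{proof}

\subsection{Convex statistics}

Call a descent statistic that determines $\Pk$ \emph{convex} if the following holds: whenever $u\sim v$, every word of the same type that agrees with $u$ wherever $u$ and $v$ agree is equivalent to $u$. All the $\Pk_{P,Q}$ are convex.

\begin{proposition}\label{p.convex}
A convex statistic is shuffle-compatible if and only if it is letter-compatible.
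\end{proposition}

\begin{proof}[Proof of Proposition \ref{p.convex}.]
Assume letter-compatibility, and let $E=\{(p,q)\mid\fl pq\in\KK\}$. By convexity and Lemma \ref{l.flip}, the flips in $E$ generate $\sim$. We claim that the first alternative of Lemma \ref{l.step} always holds.

There were two other cases in its proof. If $x_i(pDq)\sim y_i(pUq)$ with $i<l$, then convexity makes all four words considered there equivalent. If $p'=pD$, then (K1) gives $(x_l+y_l)\fl pq=pDDq-pUUq\in\KK$, and convexity gives $pDDq\sim pDUq$. So $E$ is closed upwards in the first coordinate, and by symmetry in the second. Now apply Proposition \ref{p.upset}. The converse is trivial.
\end{proof}

\subsection{The peak number}

\begin{example}
In Theorem \ref{t.main} \textbf{(b)}, the peak set cannot be replaced by the peak number $\pk$. For a permutation $\tau$ of $\{1,2,3,4\}$, let $\Lambda(\tau)$ be the product of two signs. The first is $+1$ if and only if $1$ precedes $2$, and the second is $+1$ if and only if $3$ and $4$ are adjacent. Kantarc{\i} O\u{g}uz \cite{Oguz} showed that $\Lambda$ takes both values equally often on $S(\pi,\sigma)$ whenever $\pi,\sigma$ are nonempty and of total size $4$.

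On the eight permutations without a peak, $\Lambda=(-1)^{\des}$. By Lemma \ref{l.parity}, $\Lambda$ is therefore balanced on the shuffles with no peak, and hence also on those with one peak. Since $\pk$ is shuffle-compatible \cite[Theorem 4.8]{GZ}, it remains so when we adjoin $\Lambda$ in size $4$. The resulting statistic is not a descent statistic, because $\Lambda(2413)\ne\Lambda(1423)$.
\end{example}

Our proofs rely on the fact that the type of a shuffle shows where a letter was inserted. They say nothing about statistics that do not determine $\Pk$ or the valley set, and we leave the following open.

\begin{question}
Is there an analogue of Theorem \ref{t.main} \textbf{(c)} for the shuffle-compatible descent statistics that determine $\pk$? Which descent statistics have a shuffle algebra that is an integral domain?
\end{question}

\end{document}
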